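\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\overline}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tp}{\mathsf{T}}

\title[A short solution of the lifting problem]{A short solution of the lifting problem for Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merkurjev and Scavia found the dimensions in which all Galois representations over a field $k$ of characteristic $p$ lift to the Witt vectors of length $2$ over $k$. We give a short, self-contained proof of their theorem. All the required counterexamples, including the one of dimension $5$ over $\F_2$, come from one family of Heisenberg groups. The proof that they do not lift uses Kummer theory and a few matrix identities, and no group cohomology.
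\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lifting Galois representations}
Fix a field $k$ of characteristic $p>0$, and write $W_2(k)$ for its ring of Witt vectors of length $2$. Let $K$ be a field with absolute Galois group $\Gamma_K$. A \emph{lift} of a continuous $n$-dimensional representation $V$ of $\Gamma_K$ over $k$ is a free $W_2(k)$-module with a continuous linear $\Gamma_K$-action whose reduction to $k$ is isomorphic to $V$. A lift of a $\Gamma_K$-stable complete flag $V_1\subset\dots\subset V_n=V$ is a lift of $V$ together with a $\Gamma_K$-stable filtration which reduces to the given one and whose graded pieces are free of rank $1$. In terms of matrices, one wants to lift a homomorphism $\Gamma_K\to\GL_n(k)$ to $\GL_n(W_2(k))$, or a homomorphism $\Gamma_K\to B_n(k)$ to $B_n(W_2(k))$, where $B_n$ is the group of invertible upper triangular matrices.

\subsection{The question of Khare and Serre}
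Khare \cite{Kha} showed that lifts exist when $n=2$, $k$ is finite and $K$ is a number field. Serre noticed that the proof works for any $K$, which raised the question whether lifts exist in every dimension. De Clercq and Florence \cite{DCF} settled the case $n=2$ for arbitrary $k$, and the case $n\leq 4$ for $k=\F_2$. Florence \cite{Flo1} then found, for $p$ odd, a $3$-dimensional flag over $K=\mathbb Q(\!(t)\!)$ with no lift. The question itself was answered in the negative by Merkurjev and Scavia, first for $p$ odd \cite{MS1} and then for $p=2$ \cite{MS2}.

More is known for particular fields $K$. Representations over finite fields always lift when $K$ is a local field, by B\"ockle \cite{Boc}. For global fields, Scavia \cite{Sca} recently proved that lifts exist when $p=2$, and gave counterexamples for each odd $p$. De Clercq \cite{DC} has obtained elementary counterexamples over iterated Laurent series fields. These have large dimension ($123$ for $p=2$), so they do not locate the first dimension in which lifting fails.

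\subsection{The main theorem}
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{MS2}.

\begin{thm}[Merkurjev--Scavia]\label{mainthm}
For any field $F$, any field $k$ of characteristic $p>0$ and any $n\geq 1$, the three conditions below are equivalent.
\begin{enumerate}
\item Whenever $K$ is a field containing $F$, all continuous representations of $\Gamma_K$ of dimension $n$ over $k$ lift to $W_2(k)$.
\item Whenever $K$ is a field containing $F$, all complete flags of continuous representations of $\Gamma_K$ of dimension $n$ over $k$ lift to $W_2(k)$.
\item Either $\on{char}(F)=p$, or $n\leq 2$, or $k=\F_2$ and $n\leq 4$.
\end{enumerate}
\end{thm}

The hard implication is (1)$\Rightarrow$(3). Its original proof starts from the description, obtained in \cite{MS1}, of the negligible classes in the degree $2$ cohomology of a finite group. It then treats separately the cases $p$ odd, $p=2$ with $|k|>2$, and $k=\F_2$. The last case runs through more than twenty types of conjugacy classes in $M_5(\F_2)$ and ends with a double coset computation. In his survey, Florence \cite[\S 5]{Flo2} expresses the hope that it can be simplified. The proof below needs neither the description of negligible classes nor a list of conjugacy classes, and it handles $\F_2$ together with the other fields of characteristic $2$.

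\subsection{Sketch of the proof}
Let $m$ be the least integer such that $k^m$ has more than two elements. Thus $2m+1$ is equal to $5$ if $k=\F_2$, and to $3$ otherwise. We take a finite Heisenberg group $H\subset\GL_{2m+1}(k)$, with diagonal blocks of sizes $m,1,m$, and a generic $H$-extension $L/K$. Suppose that the resulting representation of $\Gamma_K$ has a lift $\tilde\rho$.

Let $z\in H$ be central of order $p$. By rescaling the variables of $L$, we find a Galois automorphism $\tau$ above $z$ which commutes with a lift of each element of $H$ (Lemma~\ref{inertia}). Kummer theory writes $\tilde\rho(\tau^p)$ as a sum indexed by irreducible polynomials. The polynomials fixed by $H$ up to scalars contribute nothing, because $z\in[H,H]$. Each of the other $H$-orbits contributes a norm from a proper subgroup of $H$. These norms vanish, because the elements of a finite $\F_p$-vector space of order greater than $2$ add up to zero (Lemma~\ref{norms}). Hence $\tilde\rho(\tau)^p=1$. A short matrix computation shows that this is impossible, using one central element if $p$ is odd and two if $p=2$.

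Several ingredients are due to Merkurjev and Scavia. Applying Kummer theory to a generic extension is the method of \cite{MS1}. The groups $H$ with $m=1$ are theirs, and so is the alternative between a vanishing norm and a character trivial on commutators; see \cite[Lemma 5.2]{MS2}. For $p=2$ our two central elements generate the Klein groups which they show to be non-liftable in \cite[Lemma 5.1, Proposition 6.11]{MS2}; we reprove this by a single identity. The simplification has two sources. The first is Lemma~\ref{inertia}, which replaces the cohomological arguments. The second is the group $H$ with $m=2$, which replaces $\GL_5(\F_2)$. For the implications (3)$\Rightarrow$(2)$\Rightarrow$(1) we claim no novelty: we condense the arguments of \cite{Kha}, \cite{DCF} and \cite[\S\S 2--3]{MS2}.

\subsection*{Notation}
Homomorphisms from a profinite group to an abstract group are assumed to have open kernel, and modules over a profinite group are discrete. We write $H^i(K,-)$ for $H^i(\Gamma_K,-)$. If $S$ is a subgroup of a finite group $H$ and $M$ is an $H$-module, the norm $N_{H/S}\colon M^S\to M^H$ is the map $A\mapsto\sum_{h\in H/S}h\cdot A$. Commutators are $[g,h]=ghg^{-1}h^{-1}$. Vectors are columns unless stated otherwise, $w^\tp$ is the transpose of $w$, and the $E_{ij}$ are the matrix units.

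\section{Preliminaries}

\subsection{Witt vectors}\label{witt}
We use only the following properties of $W_2(k)$; see \cite[Chapter II, \S 6]{SerLF}. It is a $\Z/p^2\Z$-algebra, functorial in $k$, and the kernel $\mathfrak m$ of the surjection $W_2(k)\to k$ satisfies $\mathfrak m^2=0$. For matrices over $W_2(k)$ or $k$, we write $A\equiv B$ if $A$ and $B$ have the same reduction to $k$. Thus, for matrices over $W_2(k)$,
\begin{equation}\label{square-zero}
A\equiv 0\ \text{ and }\ B\equiv 0\quad\Longrightarrow\quad AB=0\ \text{ and }\ pA=0.
\end{equation}
If $k$ is perfect, multiplication by $p$ induces an isomorphism $k\xrightarrow{\sim}\mathfrak m$. In that case $A\mapsto I+pA$ identifies $M_n(k)$, on which $\GL_n(k)$ acts by conjugation, with the kernel of $\GL_n(W_2(k))\to\GL_n(k)$.

\subsection{Two reductions}
Both lemmas are standard; the second is \cite[Lemma 3.4]{DCF}.

\begin{lemma}\label{obstruction}
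A representation, or a complete flag of representations, of $\Gamma_K$ over $k$ lifts to $W_2(k)$ in each of the following cases.
\begin{enumerate}
\item The field $K$ has characteristic $p$.
\item Its restriction to an open subgroup of index prime to $p$ lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{square-zero}, the kernel $M$ of the surjection $\GL_n(W_2(k))\to\GL_n(k)$, or of $B_n(W_2(k))\to B_n(k)$, is abelian and killed by $p$. A lift exists if and only if the pullback of this extension has trivial class in $H^2(K,M)$. In case (1) we have $H^2(K,M)=0$, because $K$ has $p$-cohomological dimension at most $1$ \cite[Chapter II, \S 2.2, Proposition 3]{SerGC}. In case (2) the class is killed by restriction, hence by the index, and so it is zero.
\end{proof}

\begin{lemma}\label{summand}
If a direct sum of representations $\rho\oplus\rho'$ lifts to $W_2(k)$, then $\rho$ lifts.
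\end{lemma}

\begin{proof}
The off-diagonal blocks of a lift of $\rho\oplus\rho'$ reduce to zero. By \eqref{square-zero}, its upper left block is therefore a homomorphism.
\end{proof}

\section{The theorems of Khare and De Clercq--Florence}

\begin{lemma}\label{permutation}
Let $K$ be a field containing a primitive $p$-th root of unity, let $X$ and $Y$ be finite $\Gamma_K$-sets, and set $R\coloneqq W_2(k)$. Every exact sequence of $k[\Gamma_K]$-modules $0\to k[X]\to V\to k[Y]\to 0$ is the reduction of an exact sequence of $R[\Gamma_K]$-modules
\[0\longrightarrow R[X]\otimes\mu_{p^2}\longrightarrow\tilde V\longrightarrow R[Y]\longrightarrow 0.\]
\end{lemma}

\begin{proof}
Identify the quotient $\mu_p$ of $\mu_{p^2}$ with $\Z/p\Z$. As $R[Y]$ is $R$-free, the extensions of $R[Y]$ by an $R[\Gamma_K]$-module $D$ are classified by $H^1(K,\on{Hom}_R(R[Y],D))$, and similarly over $k$. We must therefore show that the reduction map
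\[H^1(K,R[X\times Y]\otimes\mu_{p^2})\longrightarrow H^1(K,k[X\times Y]\otimes\mu_p)\]
is onto. By Shapiro's lemma it is a direct sum, over the orbits in $X\times Y$, of maps $H^1(E,R\otimes\mu_{p^2})\to H^1(E,k\otimes\mu_p)$ with $E/K$ finite and separable. By Kummer theory the target is $k\otimes E^\times$. An element $a\otimes f$ is the image of $\tilde a\cup(f)$, where $\tilde a\in R$ lifts $a$ and $(f)\in H^1(E,\mu_{p^2})$ is the Kummer class of $f$.
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(2)$\Rightarrow$(1) in Theorem~\ref{mainthm}]
Assume (3), and let $V_1\subset\dots\subset V_n=V$ be a complete flag of representations of $\Gamma_K$. By Lemma~\ref{obstruction} we may assume that $\on{char}(K)\neq p$, that $\mu_p\subset K$ and, passing to the preimage of a Sylow subgroup, that $\Gamma_K$ acts on $V$ through a $p$-group. The graded pieces of the flag are then trivial. This settles the case $n=1$. For $n=2$, apply Lemma~\ref{permutation} with $|X|=|Y|=1$.

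Suppose that $k=\F_2$ and $n\in\{3,4\}$. Let $X$ be the complement of $V_1$ in $V_2$, and let $Y$ be the complement of $V_{n-1}/V_2$ in $V/V_2$. These are $\Gamma_K$-stable bases of $V_2$ and $V/V_2$. The sum $s_X$ of the elements of $X$ spans $V_1$ and, when $n=4$, the sum $s_Y$ of the elements of $Y$ spans $V_3/V_2$. Take $\tilde V$ as in Lemma~\ref{permutation}. The submodules $Rs_X\otimes\mu_4\subset R[X]\otimes\mu_4$ of $\tilde V$, together with the preimage of $Rs_Y$ when $n=4$, lift the flag. This proves (2).

Assume (2), and let $V$ be an $n$-dimensional representation of $\Gamma_K$. Some open subgroup $\Gamma_{K'}$ of index prime to $p$ acts on $V$ through a $p$-group, and so stabilizes a complete flag. By (2) this flag lifts, and so $V$ lifts by Lemma~\ref{obstruction}.
\end{proof}

\section{Central elements and generic extensions}\label{generic}

In this section $F$ is algebraically closed of characteristic different from $p$. We fix a primitive $p^2$-th root of unity $\omega\in F$ and set $\zeta\coloneqq\omega^p$. Let $H$ be a finite group, and let $z_1,z_2\in H$ be central elements such that $z_1^p=z_2^p=1$.

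Choose a faithful finite-dimensional representation $U$ of $H$ over $F$. Let $F[U]$ be the ring of polynomial functions on $U$, let $L\coloneqq F(U)$ be its fraction field, and let $K\coloneqq L^H$. The Galois extension $L/K$ gives a surjection
\[\rho\colon\Gamma_K\longrightarrow H.\]
Let $L'$ be the field obtained from $L$ by adjoining the $p$-th roots of all its elements. It is the maximal abelian extension of $L$ of exponent $p$, and it is Galois over $K$. We set $G\coloneqq\on{Gal}(L'/K)$ and $\Delta\coloneqq\on{Gal}(L'/L)$, so that $G/\Delta=H$.

The next lemma is a concrete form of a familiar fact: in the presence of roots of unity, tame inertia is central in the tame decomposition group.

\begin{lemma}\label{inertia}
The elements $z_1,z_2$ have commuting lifts $\tau_1,\tau_2\in G$ such that every $h\in H$ has a lift in $G$ which commutes with $\tau_1$ and $\tau_2$.
\end{lemma}

\begin{proof}
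The space of linear forms on $U$ is the direct sum of the subspaces $U^*_{a_1,a_2}$, for $0\leq a_1,a_2<p$, on which each $z_i$ acts by $\zeta^{a_i}$. These subspaces are $H$-stable, because the $z_i$ are central. Let $\Omega\coloneqq L'(\!(t_1)\!)(\!(t_2)\!)$, and define an $F$-algebra homomorphism $\iota\colon F[U]\to\Omega$ by
\[\iota(\lambda)=t_1^{pa_1}t_2^{pa_2}\lambda\qquad\text{for }\lambda\in U^*_{a_1,a_2}.\]
Each $\iota(f)$ lies in $L[t_1^p,t_2^p]$, and setting $t_1=t_2=1$ gives back $f$. Hence $\iota$ is injective and extends to $L$. For $f\neq 0$, factoring out the lowest term in $t_2$ and then in $t_1$, we get
\[\iota(f)=f_0\,t_1^{pb_1}t_2^{pb_2}\,u_1u_2,\]
with $f_0\in L^\times$, $b_i\in\Z$, $u_1\in 1+t_1L[\![t_1]\!]$ and $u_2\in 1+t_2L(\!(t_1)\!)[\![t_2]\!]$. Now $f_0$ is a $p$-th power in $L'$, and $u_1,u_2$ are $p$-th powers by Hensel's lemma. Thus every element of $\iota(L)$ is a $p$-th power in $\Omega$. It follows that $\iota$ extends to an embedding $\iota\colon L'\to\Omega$, whose image is generated by all the $p$-th roots of elements of $\iota(L)$.

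Consequently, if $h\in H$ and $\theta$ is an $F$-automorphism of $\Omega$ such that $\theta\iota=\iota h$ on linear forms, then $\theta$ preserves $\iota(L)$ and $\iota(L')$, and $\iota^{-1}\theta\iota\in G$ is a lift of $h$. We apply this to two kinds of automorphisms. The substitution $t_i\mapsto\omega t_i$, which fixes $L'$ and the other variable, gives a lift $\tau_i$ of $z_i$. Any element of $G$ above $h$, acting on the coefficients of the series, gives a lift of $h$, because $h$ preserves each $U^*_{a_1,a_2}$. The two substitutions commute with each other and with the action of $G$ on coefficients, so these lifts have the required properties.
\end{proof}

\begin{prop}\label{criterion}
Let $0\to M\to\tilde H\to H\to 1$ be a group extension, where $M$ is abelian and $pM=0$. Assume that $z_1,z_2\in[H,H]$, and that
\begin{equation}\label{norm-condition}
N_{H/S}(M^S)=0\quad\text{for every maximal subgroup $S\subset H$.}
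\end{equation}
If $\rho$ lifts to $\tilde H$, then $z_1,z_2$ have commuting lifts $\tilde z_1,\tilde z_2\in\tilde H$ such that
\begin{itemize}
\item[(a)] every $h\in H$ has a lift in $\tilde H$ which commutes with $\tilde z_1$ and $\tilde z_2$;
\item[(b)] $\tilde z_1^{\,p}=\tilde z_2^{\,p}=1$.
\end{itemize}
\end{prop}

\begin{proof}
A lift of $\rho$ maps $\Gamma_L$ into $M$, so it factors through a homomorphism $\tilde\rho\colon G\to\tilde H$, whose restriction $\Delta\to M$ is $H$-equivariant. Let $\tilde z_i\coloneqq\tilde\rho(\tau_i)$, with $\tau_i$ as in Lemma~\ref{inertia}. Only (b) needs proof. Fix $i$, and write $\tau=\tau_i$ and $z=z_i$.

Let $P$ be the $H$-set of irreducible polynomials in $F[U]$, taken up to scalars. Since $F[U]$ is factorial and $F$ is algebraically closed, $P$ is an $\F_p$-basis of $L^\times/L^{\times p}$. By Kummer theory,
\[\Delta=\prod_{f\in P}\langle\delta_f\rangle,\]
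where $\delta_f$ multiplies $f^{1/p}$ by $\zeta$ and fixes the $p$-th roots of the other elements of $P$. As $\zeta\in K$, conjugation by any lift of $h\in H$ sends $\delta_f$ to $\delta_{hf}$. Therefore the elements $A_f\coloneqq\tilde\rho(\delta_f)\in M$ satisfy $A_{hf}=h\cdot A_f$.

Since $z^p=1$, we may write $\tau^p=\prod_f\delta_f^{d_f}$ with $d_f\in\Z/p\Z$. We have $d_{hf}=d_f$ for all $h\in H$, because $\tau$ commutes with a lift of $h$. By continuity almost all the $A_f$ are zero, and
\[\tilde\rho(\tau^p)=\sum_{f\in P}d_fA_f\quad\text{in $M$}.\]
The orbit of an element $f\in P$ with stabilizer $S$ contributes $d_fN_{H/S}(A_f)$ to this sum. If $S\neq H$, then $N_{H/S}$ factors through the norm from a maximal subgroup containing $S$, and so it vanishes by \eqref{norm-condition}. If $S=H$, then $h\mapsto h(f)/f$ is a homomorphism $H\to F^\times$, which is trivial on $z\in[H,H]$. Thus $\tau$ fixes $f$, and so it multiplies $f^{1/p}$ by a $p$-th root of unity. Hence $\tau^p$ fixes $f^{1/p}$, that is, $d_f=0$. Every orbit contributes zero, which proves (b).
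\end{proof}

\section{Norms for Heisenberg groups}\label{heisenberg}

Let $m\geq 1$, and let $\Lambda$ be a finite additive subgroup of $k^m$ containing $\F_p^m$. Matrices of size $2m+1$ will be written in blocks of sizes $m,1,m$. For $w\in k^m$ and $B\in M_m(k)$, set
\[
x(w)\coloneqq\begin{pmatrix}I&w&0\\0&1&0\\0&0&I\end{pmatrix},\quad
y(w)\coloneqq\begin{pmatrix}I&0&0\\0&1&w^\tp\\0&0&I\end{pmatrix},\quad
z(B)\coloneqq\begin{pmatrix}I&0&B\\0&1&0\\0&0&I\end{pmatrix}.
\]
The maps $x,y,z$ are group homomorphisms. Let $H\subset\GL_{2m+1}(k)$ be the subgroup generated by $x(\Lambda)$ and $y(\Lambda)$. The matrices $z(B)$ commute with $H$, and
\begin{equation}\label{commutator}
[x(w_1),y(w_2)]=z(w_1w_2^\tp).
\end{equation}
It follows that $H$ is a finite $p$-group, and that $[H,H]$ contains $z(B)$ for every $B\in M_m(\F_p)$. Let $\cl k$ be an algebraic closure of $k$, and let $H$ act on $M\coloneqq M_{2m+1}(\cl k)$ by conjugation.

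\begin{lemma}\label{norms}
If $|\Lambda|>2$, then $H$ and $M$ satisfy \eqref{norm-condition}.
\end{lemma}

\begin{proof}
Let $S\subset H$ be a maximal subgroup, and let $A\in M^S$. Since $H$ is a $p$-group, $S$ is normal of index $p$ and contains $[H,H]$. So $A$ commutes with $z(B)$ for all $B\in M_m(\F_p)$. Taking $B=I$ shows that $A$ is block upper triangular, with equal first and last diagonal blocks. This common block commutes with every $B$, so it is scalar:
\[A=\begin{pmatrix}aI&u&*\\0&b&v\\0&0&aI\end{pmatrix},\]
where $a,b\in\cl k$, $u$ is a column and $v$ is a row. For $\sigma\in\{x,y\}$ we then have $\sigma(w)A\sigma(w)^{-1}=A+\ell_\sigma(w)$, where
\[
\ell_x(w)=\begin{pmatrix}0&(b-a)w&wv\\0&0&0\\0&0&0\end{pmatrix},\qquad
\ell_y(w)=\begin{pmatrix}0&0&-uw^\tp\\0&0&(a-b)w^\tp\\0&0&0\end{pmatrix}.
\]
These formulas show that each of the additive maps $\ell_x,\ell_y\colon\Lambda\to M$ is either zero or injective.

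Choose $\sigma\in\{x,y\}$ such that $\sigma(\Lambda)\not\subset S$; then $H=\sigma(\Lambda)S$. If $\ell_\sigma=0$, then $A$ is fixed by $H$, and $N_{H/S}(A)=pA=0$. If $\ell_\sigma$ is injective, then $\sigma(\Lambda)\cap S=\{1\}$, and so
\[N_{H/S}(A)=\sum_{w\in\Lambda}\bigl(A+\ell_\sigma(w)\bigr)=|\Lambda|A+\ell_\sigma\Bigl(\sum_{w\in\Lambda}w\Bigr).\]
Both terms vanish, since $\Lambda$ is an $\F_p$-vector space with more than two elements.
\end{proof}

\section{End of the proof of Theorem \ref{mainthm}}

It remains to prove (1)$\Rightarrow$(3). Suppose that (3) fails. Condition (1) passes from $F$ to its extensions, so we may assume that $F$ is algebraically closed.

\subsection{The representation}\label{representation}
Choose $m$, $\Lambda$ and a symmetric matrix $C\in M_m(k)$ as follows.
\begin{itemize}
\item If $p$ is odd, let $m=1$, $\Lambda=\F_p$ and $C=(1)$.
\item If $p=2$ and $|k|>2$, pick $c\in k\setminus\F_2$, and let $m=1$, $\Lambda=\F_2+\F_2c$ and $C=(c)$.
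\item If $k=\F_2$, let $m=2$, $\Lambda=\F_2^2$ and $C=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$.
\end{itemize}
In all cases $|\Lambda|>2$ and $n\geq 2m+1$. Let $H$ be the group of Section~\ref{heisenberg}. By \eqref{commutator}, the elements $z_1\coloneqq z(I)$ and $z_2\coloneqq z(C)$ lie in $[H,H]$, and they are central of order $p$. Section~\ref{generic} provides an extension $K/F$ and a representation
\[\rho\colon\Gamma_K\longrightarrow H\subset\GL_{2m+1}(k).\]
We will show that $\rho$ does not lift to $W_2(k)$. By Lemma~\ref{summand}, its direct sum with the trivial representation of dimension $n-2m-1$ then does not lift either, and (1) fails.

Suppose that $\rho$ lifts to $W_2(k)$, and hence to $R\coloneqq W_2(\cl k)$. By \S\ref{witt}, the preimage $\tilde H$ of $H$ in $\GL_{2m+1}(R)$ is an extension of $H$ by the module $M$ of Lemma~\ref{norms}. Proposition~\ref{criterion} therefore gives commuting lifts
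\[\tilde z_1=I+\alpha,\qquad\tilde z_2=I+\beta\]
of $z_1$ and $z_2$ over $R$ which satisfy (a) and (b). We derive a contradiction by repeated use of \eqref{square-zero}.

\subsection{The case when \texorpdfstring{$p$}{p} is odd}
We have $\alpha\equiv E_{13}$. By (a), applied to $x(1)$ and $y(1)$, the matrix $\alpha$ commutes with some $\xi\equiv E_{12}$ and some $\eta\equiv E_{23}$. The four matrices $\alpha^2$, $\alpha-\xi\eta$, $\alpha\xi$ and $\alpha\eta$ reduce to zero. Hence $p\alpha^2=0$ and
\[\alpha^3=\alpha^2\xi\eta=(\alpha\xi)(\alpha\eta)=0.\]
Since $p$ divides $\binom p2$, we get $\tilde z_1^{\,p}=I+p\alpha\neq I$. This contradicts (b).

\subsection{The case when \texorpdfstring{$p=2$}{p=2}}
The matrix $C$ has an eigenvector $e\in\cl k^{\,m}$ such that $e^\tp e\neq 0$, with eigenvalue $c\notin\F_2$. Indeed, if $m=1$ take $e=(1)$. If $m=2$, take $c$ with $c^2+c+1=0$ and $e=(1,c)^\tp$, so that $e^\tp e=c$.

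Lift $c$ to $\tilde c\in R$, and set $\gamma\coloneqq\beta-\tilde c\alpha$. By (b), and because $4=0$ in $R$, we have $\alpha^2=2\alpha$ and $\beta^2=2\beta$. Moreover $\alpha\beta=\beta\alpha\equiv 0$, so that $2\alpha\beta=0$. Therefore
\[\gamma^2=2(\beta+\tilde c^{\,2}\alpha).\]
Choose a row $r\equiv(e^\tp,0,0)$ and a column $s\equiv(0,0,e^\tp)^\tp$ over $R$. The reduction of $\gamma$ has $C-cI$ as its upper right block, and zero elsewhere. As $C$ is symmetric and $Ce=ce$, we have $r\gamma\equiv 0$ and $\gamma s\equiv 0$. Thus
\[0=(r\gamma)(\gamma s)=2\,r(\beta+\tilde c^{\,2}\alpha)s.\]
But $r(\beta+\tilde c^{\,2}\alpha)s$ reduces to $(c+c^2)\,e^\tp e\neq 0$, so it is a unit of $R$. Hence $2=0$ in $R$, which is false. This completes the proof of Theorem~\ref{mainthm}.\qed

\begin{rmk}
Let $F$ be any field of characteristic different from $p$, let $H$ be as in \S\ref{representation}, and let $U$ be any faithful finite-dimensional representation of $H$ over $F$. Then $\Gamma_{F(U)^H}\to H\subset\GL_{2m+1}(k)$ does not lift, since it does not lift over $\cl F(U)^H$. For $k=\F_2$ this is a non-liftable representation of dimension $5$ whose image has order $2^8$.
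\end{rmk}

\end{document}
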